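\documentclass{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main-thm}}
\newtheorem*{maincor}{Corollary \ref{main-cor}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}

\title[Asymptotic dimension of CAT(0) cube complexes]{A short proof of the asymptotic dimension bound for CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymptotic dimension; Assouad--Nagata dimension; CAT(0) cube complexes}
\subjclass[2020]{20F65; 20F69; 54F45}

\begin{document}

\begin{abstract}
We give a short proof of Wright's theorem that a CAT(0) cube complex of dimension $D$ admits cobornologous maps, with arbitrarily small Lipschitz constant, to CAT(0) cube complexes of dimension at most $D$, and hence has asymptotic dimension at most $D$. We number the hyperplanes by a substitute for depth in a tree, keep those whose number is divisible by $N$, and smooth the resulting quotient map by an explicit formula. The estimates are linear, so the same bound holds for the Assouad--Nagata dimension.
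\end{abstract}

\maketitle

\section*{Introduction}

A rooted tree is easily shrunk: keep the edges whose depth is a multiple of $N$ and collapse the others. The result is again a tree, and distances have been divided by $N$ up to a bounded error. This is one way to see that trees have asymptotic dimension at most 1. In this paper we show that the same argument works in every finite dimensional CAT(0) cube complex, once depth is suitably defined. Local finiteness is not assumed.

The theorem in question is due to Wright \cite{W}. His proof 2-colours the hyperplanes using a system of rank functions, and bounds the length of monochromatic inward geodesics through a study of bound and totally bound geodesics. The hyperplanes of one colour are then collapsed. An interpolation, followed by a projection built as an infinite composition of maps, brings the Lipschitz constant slightly below 1, and the whole construction is iterated. Oyakawa \cite{O} has adapted this construction to the Borel setting. A different argument, based on normal cube paths, was given by Arzhantseva, Niblo, Wright and Zhang \cite{ANWZ}. It shows that the asymptotic dimension is finite, but gives neither the sharp bound nor the maps to cube complexes.

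We prove the full statement. Recall that a map $\phi$ is \emph{cobornologous} if every bound on $d(\phi(x),\phi(y))$ implies a uniform bound on $d(x,y)$.

\begin{mainthm}
For every CAT(0) cube complex $X$ of finite dimension $D$ and every $\eps>0$, there are a CAT(0) cube complex $Y$ with $\dim Y\leq D$ and an $\eps$-Lipschitz cobornologous map $\phi:X\to Y$. The asymptotic dimension of $X$ is at most $D$.
\end{mainthm}

Our map shrinks large distances by a factor comparable to $\eps$, which yields the following strengthening at no extra cost. The criterion used in \cite{ANWZ} has a linear version \cite{BCGO}, but we know of no earlier proof of this sharp bound.

\begin{maincor}
The Assouad--Nagata dimension of a CAT(0) cube complex of dimension $D$ is at most $D$.
\end{maincor}

The proof has two steps. In section \ref{sec:depth} we label the hyperplanes by integers so that the labels met along any edge geodesic fill out boundedly many runs of consecutive integers, with bounded repetition. Keeping the labels divisible by $N$ then shrinks $X$ on the large scale by a factor comparable to $N$. (We cannot instead work in each factor of a product of trees, since $X$ need not embed isometrically in a finite such product \cite{CH,DP}.) In section \ref{sec:smoothing} we remove the additive error from the upper estimate, by a formula whose values automatically lie in the quotient complex. Section \ref{sec:asdim} combines the two steps. No colouring, projection theorem or iteration is needed, and we quote only the standard description of a cube complex by its hyperplanes.

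Several ideas are borrowed. The plan of mapping to the quotient defined by a set of hyperplanes, and of doing so in coordinates, is Wright's. So are the induction on flatness and the layers of Lemma \ref{layers}: these are the level sets of his $d$-rank, and part (3) of that lemma distils his argument that a corner of maximal size cannot be enlarged. Treating even and odd layers separately is the familiar device of alternate annuli. The supremum in section \ref{sec:smoothing} is McShane's formula \cite{McS}, and its use was suggested by the injectivity of the $l^\infty$ metric on CAT(0) cube complexes \cite{M}. What we add is the labelling, and the observation that McShane's formula, applied to suitable functions, respects the conditions defining the quotient complex.

\section{Preliminaries}
\label{prelim}

We begin with some terminology for a partially ordered set $P$. Write $\dn k=\{j: j\leq k\}$, and call $[h,k]=\{j:h\leq j\leq k\}$ an \emph{interval}. A subset is a \emph{down-set} if it contains $\dn k$ whenever it contains $k$, and is \emph{convex} if it contains $[h,k]$ whenever it contains $h$ and $k$. Its \emph{width} is the largest size of an antichain in it. A finite convex set of width at most $w$ is a union of at most $w^2$ intervals, namely those from its minimal elements to its maximal elements.

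Throughout, $X$ is a CAT(0) cube complex of dimension $D$, with a base vertex and with set of hyperplanes $H$. We assume $D\geq1$, since otherwise $X$ is a point. Let $h^+$ be the halfspace of $h\in H$ which avoids the base vertex. Write $h<k$ if $k^+\subsetneq h^+$, and call a subset of $H$ \emph{consistent} if $h^+\cap k^+\neq\emptyset$ for all $h,k$ in it. We use two standard facts \cite{S,R,CN,N}; see \cite{AOS} for this way of expressing them.
\begin{itemize}
\item The hyperplanes in a consistent antichain cross pairwise, so there are at most $D$ of them. That is, consistent sets have width at most $D$.
\item Each $S\subseteq H$ determines a CAT(0) cube complex $X_S$. Its vertices are the finite consistent down-sets $I$ of $S$. Its cubes have vertex sets $\{I\setminus B: B\subseteq A\}$, where $A$ is a set of maximal elements of a vertex $I$. The map $x\mapsto\{h:x\in h^+\}$ identifies $X$ with $X_H$.
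\end{itemize}
In particular, for $k\in H$ the set $\dn k$ is finite and has width at most $D$, since it lies in the down-set of any vertex of $k^+$.

Identify each vertex of $X_S$ with its characteristic function, and each cube with the convex hull of its vertices. Then $X_S$ is the set of $y\in[0,1]^S$ such that
\begin{enumerate}
\item[(C1)] the support of $y$ is finite and consistent;
\item[(C2)] if $h<k$ in $S$ and $y_k>0$, then $y_h=1$.
\end{enumerate}
Indeed every cube satisfies these conditions. Conversely such a $y$ lies in the cube for which $I$ is the support of $y$ and $A=\{h:0<y_h<1\}$. As $A$ is a consistent antichain, \emph{a point of $X_S$ has at most $D$ non-integer coordinates}, and $\dim X_S\leq D$. Restricting coordinates to $S$ defines the quotient map $\pi:X\to X_S$.

As in \cite{W}, cube complexes carry the path metric $d$ induced by the $l^1$ metric on each cube. It differs from the CAT(0) metric by a factor of at most $\sqrt D$, so the choice does not affect our main results.

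\begin{lemma}
\label{metric}
The metric on $X_S$ is geodesic, and $d(y,z)=\|y-z\|_1$.
\end{lemma}

\begin{proof}
No path from $y$ to $z$ is shorter than $\|y-z\|_1$. Let $w$ be the coordinatewise minimum of $y$ and $z$, which satisfies (C1) and (C2). Lower the coordinates of $y$ to those of $w$ one at a time, treating $k$ before $h$ whenever $h<k$. This path stays in $X_S$: while the $h$-coordinate is being lowered we have $w_h<1$, so every $k>h$ already has coordinate $w_k=0$. Doing the same from $z$, we obtain a path of length $\|y-w\|_1+\|z-w\|_1=\|y-z\|_1$.
\end{proof}

\section{Depth functions}
\label{sec:depth}

In this section we choose the hyperplanes to keep. The obvious candidate for the depth of $k$ is the size of a longest chain in $\dn k$, but this already fails for a staircase in the plane. Take two chains $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$, with $a_i<b_j$ exactly when $i\leq Nj$, where $N\geq2$. Then $b_j$ would have depth $Nj+1$, and keeping the multiples of $N$ would discard every $b_j$. Condition (D3) below prevents such skipping. A \emph{run} is a finite, possibly empty, set of consecutive integers.

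\begin{defn}
A \emph{$K$-depth function} on a poset $P$ is a map $\ell:P\to\{1,2,\dots\}$ such that for all $h\leq k$,
\begin{enumerate}
\item[(D1)] $\ell(\dn k)=\{1,\dots,m\}$ for some $m$;
\item[(D2)] $\ell$ is at most $K$-to-one on $\dn k$;
\item[(D3)] $\ell([h,k])$ is a union of at most $K$ runs.
\end{enumerate}
\end{defn}

We do not ask that $\ell$ be monotonic. It will be constructed by induction on the following quantity, whose name is taken from \cite{W}.

\begin{defn}
A poset has \emph{flatness at most $f$} if every set $\dn k$ is finite and no element lies strictly above all members of an antichain of size $f+1$.
\end{defn}

For $f=0$ this says that the poset is an antichain. For $f\geq1$ it says that every $\dn k$ is finite of width at most $f$. Thus $H$ has flatness at most $D$.

\begin{lemma}
\label{layers}
Let $P$ have flatness at most $f$, where $f\geq1$. Then $P$ can be partitioned into layers $P_0,P_1,\dots$ such that
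\begin{enumerate}
\item each $P_n$ has flatness at most $f-1$;
\item if $h\in P_n$, $j\in P_i$ and $h\leq j$, then $n\leq i$;
\item if $h\in P_n$ and $j\in P_i$ have a common upper bound and $i\geq n+2$, then $h<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_0=P$, and let $Q_{n+1}$ consist of the elements lying strictly above all members of some antichain of size $f$ in $Q_n$. Each $Q_n$ is closed upwards, so $Q_{n+1}\subseteq Q_n$. An element of $Q_n$ has at least $n$ elements below it, so the sets $P_n=Q_n\setminus Q_{n+1}$ partition $P$. Now (1) holds by the definition of $Q_{n+1}$, and (2) holds because $Q_n$ is closed upwards.

For (3), let $h,j\leq k$. As $j\in Q_{n+2}$, it lies above an antichain $A\subseteq Q_{n+1}$ of size $f$. As $h\notin Q_{n+1}$, no $a\in A$ satisfies $a\leq h$. But $A\cup\{h\}$ is a subset of $\dn k$ of size $f+1$, so it is not an antichain. Hence $h<a<j$ for some $a\in A$.
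\end{proof}

By (3), below any given element the even layers are stacked one on top of another, and so are the odd layers. We can therefore lay their depth functions end to end.

\begin{thm}
\label{depth}
Every poset $P$ of flatness at most $f$ has a $K_f$-depth function, where $K_0=1$ and $K_f=2f^2K_{f-1}+2$.
\end{thm}

\begin{proof}
For $f=0$ take $\ell=1$. For $f\geq1$ take the layers $P_n$ of Lemma \ref{layers}, and by induction a $K_{f-1}$-depth function $\ell_n$ on each. For any $k\in P$, the set $\dn k\cap P_n$ is the union of the sets $\dn j\cap P_n$ over its maximal elements $j$, of which there are at most $f$. Hence $\ell_n$ maps it onto a run $\{1,\dots,m_n(k)\}$, where $m_n(k)\geq0$, and is at most $fK_{f-1}$-to-one on it. Put
$$s_0(k)=s_1(k)=0,\qquad s_{n+2}(k)=s_n(k)+m_n(k),$$
and define
$$\ell(j)=\ell_n(j)+s_n(j)\qquad\text{for } j\in P_n.$$

Fix $k$, and let $j\in\dn k\cap P_n$. By Lemma \ref{layers}(3) we have $\dn j\cap P_i=\dn k\cap P_i$ for all $i\leq n-2$, so $s_n(j)=s_n(k)$. Thus on $\dn k\cap P_n$ the function $\ell$ is the translate of $\ell_n$ by the constant $s_n(k)$, and its image is the run
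$$R_n=\{s_n(k)+1,\dots,s_{n+2}(k)\}.$$
The runs $R_0,R_2,R_4,\dots$ follow one another from 1 onwards, without gaps or overlaps, and so do $R_1,R_3,R_5,\dots$. This proves (D1). It also shows that $\ell$ is at most $2fK_{f-1}$-to-one on $\dn k$, which proves (D2).

For (D3), let $h\leq k$ with $h\in P_n$, and consider the sets $[h,k]\cap P_i$. For $i<n$ they are empty. For $i\geq n+2$ they equal $\dn k\cap P_i$ by Lemma \ref{layers}(3), and their images $R_i$ together form two runs. For $i=n,n+1$ they are convex in $P_i$ and of width at most $f$, so each is a union of at most $f^2$ intervals of $P_i$. On each of these intervals $\ell$ is a translate of $\ell_i$. In total we have at most $2f^2K_{f-1}+2$ runs.
\end{proof}

From now on put $K=2D^2K_D$ and $C=5K^2$. These constants depend only on $D$.

\begin{cor}
\label{thinning}
For every integer $N\geq1$ there is a set $S\subseteq H$ whose quotient map $\pi:X\to X_S$ satisfies, for all $x,y\in X$,
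$$\frac{1}{KN}\,d(x,y)-C\;\leq\; d(\pi(x),\pi(y))\;\leq\;\frac KN\,d(x,y)+C.$$
\end{cor}

\begin{proof}
Take a $K_D$-depth function $\ell$ on $H$, and let $S=\{h: N\text{ divides }\ell(h)\}$.

Suppose first that $x,y$ are vertices, with supports $I,J$. Let $W=(I\setminus J)\cup(J\setminus I)$, so that $d(x,y)=|W|$ and $d(\pi(x),\pi(y))=|W\cap S|$. Each of $I\setminus J$ and $J\setminus I$ is convex, being a difference of down-sets, and has width at most $D$. So $W$ is a union of at most $2D^2$ intervals. Hence $\ell$ is at most $K$-to-one on $W$, and $\ell(W)$ is a union of at most $K$ runs, which we may take to be disjoint. If $t$ is the number of multiples of $N$ in $\ell(W)$, it follows that
$$\frac{|W|}{K}\leq|\ell(W)|\leq|W|,\qquad \left|t-\frac{|\ell(W)|}{N}\right|\leq K,\qquad t\leq|W\cap S|\leq Kt.$$
These give the required inequalities, with $K^2$ in place of $C$.

For general $x,y$, round all coordinates up to obtain vertices. This changes $d(x,y)$ and $d(\pi(x),\pi(y))$ by at most $2D$ each, and $K^2+2DK+2D\leq C$.
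\end{proof}

\section{The smoothing theorem}
\label{sec:smoothing}

The map $\pi$ shrinks large distances, but it is isometric on each edge that it does not collapse. In this section we move it a bounded distance so that it shrinks all distances.

\begin{thm}[Smoothing Theorem]
\label{smoothing}
Let $S\subseteq H$ and $\delta>0$, and suppose that
$$d(\pi(x),\pi(y))\leq\delta\, d(x,y)+C\qquad\text{for all }x,y\in X.$$
Then there is a $2D\delta$-Lipschitz map $\phi:X\to X_S$ such that $d(\phi(x),\pi(x))\leq D(C+1)$ for all $x\in X$.
\end{thm}

\begin{proof}
For $h\in S$ and $x\in X$ define
$$g_h(x)=\sum_{k\in S,\ k\geq h}x_k,\qquad u_h(x)=\sup_{y\in X}\bigl(g_h(y)-\delta\, d(x,y)\bigr)-C,$$
and let $\phi(x)\in[0,1]^S$ have coordinates
$$\phi(x)_h=\max\{0,\min\{1,u_h(x)\}\}.$$
The function $g_h$ measures how far $\pi(x)$ lies beyond $h$, and $\min\{1,g_h(x)\}=x_h$ by (C2). We have
$$g_h(x)-C\leq u_h(x)\leq g_h(x).$$
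The first inequality comes from taking $y=x$, and the second from $g_h(y)-g_h(x)\leq d(\pi(x),\pi(y))\leq\delta\, d(x,y)+C$. In particular $u_h$ is finite, and it is $\delta$-Lipschitz as a supremum of $\delta$-Lipschitz functions.

We first check that $\phi(x)\in X_S$. Since $u_h\leq g_h$ we have $\phi(x)_h\leq x_h$, which gives (C1). For (C2), suppose that $h<k$ in $S$ and $u_k(x)>0$. The supremum defining $u_k(x)$ is then positive, so it may be taken over those $y$ with $g_k(y)>0$. Every such $y$ has $y_h=1$ by (C2), and so $g_h(y)\geq g_k(y)+1$. Hence $u_h(x)\geq u_k(x)+1$, and $\phi(x)_h=1$.

Next suppose that $d(x,y)<1/\delta$. Corresponding coordinates of $\phi(x)$ and $\phi(y)$ differ by at most $\delta\, d(x,y)<1$, so they agree unless one of them is not an integer. This leaves at most $2D$ coordinates, whence $d(\phi(x),\phi(y))\leq 2D\delta\, d(x,y)$. As $X$ is geodesic, $\phi$ is $2D\delta$-Lipschitz.

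Finally fix $x$ and let $B=\{h\in S:\phi(x)_h<x_h\}$. If $h\in B$ then $u_h(x)<1$, so $g_h(x)<C+1$. Since $B$ lies in the support of $x$, it is finite and its set $M$ of minimal elements has size at most $D$. Therefore
$$d(\phi(x),\pi(x))\leq\sum_{k\in B}x_k\leq\sum_{h\in M}g_h(x)\leq D(C+1),$$
as claimed.
\end{proof}

\section{Asymptotic dimension}
\label{sec:asdim}

It remains to combine the two steps and to pull back a cover of the quotient.

\begin{defn}
A metric space has \emph{asymptotic dimension} at most $D$ \cite{G} if for every $R>0$ it has a uniformly bounded cover such that each ball of radius $R$ meets at most $D+1$ members. It has \emph{Assouad--Nagata dimension} at most $D$ if, in addition, the members can be taken to have diameter at most $cR$, with $c$ independent of $R$.
\end{defn}

The next lemma is the usual cover of a $D$-dimensional complex, written in coordinates.

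\begin{lemma}
\label{cover}
Each complex $X_S$ is covered by $D+1$ families of sets of diameter at most $2D$, such that distinct sets in the same family are at least $1/(D+1)$ apart.
\end{lemma}

\begin{proof}
Put $t_i=i/(D+1)$. For $i=0,\dots,D$, the $i$th family consists of the sets
$$U_{i,F}=\{y\in X_S:\ y_h\geq t_{i+1}\text{ for }h\in F,\ \ y_h\leq t_i\text{ for }h\notin F\},\qquad F\subseteq S.$$
A point has at most $D$ non-integer coordinates, so one of the $D+1$ open intervals $(t_i,t_{i+1})$ contains none of them. Hence these sets cover $X_S$. Any coordinate lying in just one of $F,F'$ shows that $U_{i,F}$ and $U_{i,F'}$ are at least $1/(D+1)$ apart. Two points of $U_{i,F}$ agree in every coordinate where both are integers, so they are at most $2D$ apart.
\end{proof}

\begin{thm}
\label{main-thm}
For every CAT(0) cube complex $X$ of finite dimension $D$ and every $\eps>0$, there are a CAT(0) cube complex $Y$ with $\dim Y\leq D$ and an $\eps$-Lipschitz cobornologous map $\phi:X\to Y$. The asymptotic dimension of $X$ is at most $D$.
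\end{thm}

\begin{proof}
We may assume $\eps\leq1$. Choose an integer $N$ with $2DK/\eps\leq N\leq 4DK/\eps$, take $S$ from Corollary \ref{thinning}, and let $Y=X_S$. Theorem \ref{smoothing}, with $\delta=K/N$, gives an $\eps$-Lipschitz map $\phi:X\to Y$ within distance $D(C+1)$ of $\pi$. Put $L=C+2D(C+1)$. As $L\geq 4DK^2$, the lower bound in Corollary \ref{thinning} gives
\begin{equation}
\label{linear}
d(\phi(x),\phi(y))\geq\frac{\eps}{L}\,d(x,y)-L,
\end{equation}
so $\phi$ is cobornologous.

Given $R\geq1$, take $\eps=1/(3(D+1)R)$ and pull back the cover of Lemma \ref{cover} along $\phi$. The image of a ball of radius $R$ has diameter less than $1/(D+1)$, so the ball meets at most one member of each of the $D+1$ families. By \eqref{linear} the members have diameter at most $cR$, where $c=3(D+1)L(L+2D)$. Hence the asymptotic dimension is at most $D$.
\end{proof}

\begin{cor}
\label{main-cor}
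The Assouad--Nagata dimension of a CAT(0) cube complex of dimension $D$ is at most $D$.
\end{cor}

\begin{proof}
For $R\geq1$ we have just constructed the required cover, with $c$ depending only on $D$. For $R<1$ choose an integer $m\geq1/R$, subdivide $X$ into cubes of side $1/m$, and multiply the metric by $m$. The result is again a CAT(0) cube complex of dimension $D$, and its cover at scale $mR$ is the required cover of $X$ at scale $R$.
\end{proof}

\end{document}
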